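# Kodaira vanishing on log del Pezzo surfaces without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Kodaira and Kawamata–Viehweg vanishing for log del Pezzo surfaces in characteristic $p>5$. It uses no classification of del Pezzo surfaces of rank one, no lifting and no Deligne–Illusie theorem.

## 1. Introduction

Surfaces are normal and projective over an algebraically closed field $k$ of characteristic $p>5$. Ample Weil divisors are understood to be $\mathbb Q$-Cartier. We write $H^i(D)$ for $H^i(X,\mathcal O_X(D))$.

**Theorem 1.**

(a) *Let $X$ be a surface on which $K_X$ has negative intersection with some ample divisor. For example, let $-(K_X+\Delta)$ be ample for some $\Delta\ge0$. Then $H^i(K_X+D)=0$ for every ample Weil divisor $D$ and all $i>0$.*

(b) *Let $(X,B)$ be a klt surface pair with $-(K_X+B)$ ample. If $(X,\Delta)$ is klt and $L$ is a Weil divisor with $L-K_X-\Delta$ nef and big, then $H^i(L)=0$ for all $i>0$.*

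### Previous results

Cascini, Tanaka and Witaszek [CTW] proved (b) for $p$ larger than an ineffective constant. Kodaira vanishing for log del Pezzo surfaces with $p>5$ is Arvidsson's theorem [Arv, Theorem D]. Arvidsson, Bernasconi and Lacini [ABL] proved (b) and the klt case of (a), and showed that both fail for $p=5$. Kawakami [Kaw, Theorem 1.4] removed the assumption on singularities.

All these proofs of the bound $p>5$ rest on Lacini's classification of klt del Pezzo surfaces of rank one [Lac], which extends the long case analysis of Keel and McKernan [KeM]. (See [Nag] for a review, and [PP] for another approach to the classification.) One checks that the surfaces on the list have liftable log resolutions, and then applies logarithmic Deligne–Illusie vanishing. I know of no earlier proof that avoids the classification.

### What is new

The statements are known, and the proof is new. A failure of vanishing produces an exact form $d\varphi$ with many zeros. In a minimal counterexample, every exceptional curve of the minimal resolution is tangent to $\ker d\varphi$. This forces every smooth rational curve that has normal crossings with the exceptional divisor to meet it at least three times. Riemann–Roch, applied around a curve of least degree, then gives a contradiction.

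The passage to exact forms goes back to Tango [Tg]; see also [Muk]. Extracting one exceptional curve and contracting another ray is the basic move of [KeM]. The curve of least degree and the divisor $\Gamma$ in Section 4 come from Zhang [Zha, §2]. The reduction used for (b) is taken from [ABL].

### Standard facts used

We use Riemann–Roch, Serre vanishing, Serre duality for Weil divisors on normal surfaces, basic facts on ruled surfaces, and the following.

1. The minimal model program (MMP) holds for klt and dlt surface pairs [Tan].
2. Klt surface singularities are rational and $\mathbb Q$-factorial. The exceptional divisor of the minimal resolution is a simple normal crossing (snc) forest of smooth rational curves. If $(T,B)$ is dlt with $B$ reduced, then $B$ is snc on the smooth locus of $T$. Over each singular point of $T$ on $B$ lies a chain, which the strict transform of $B$ meets once, transversally, in an end curve [Kol, §3.3].
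3. For $p>5$, klt surface singularities are $F$-pure: $\mathcal O_X\to F_*\mathcal O_X$ splits locally [Har].

## 2. Exact forms

Let $\varphi\in k(X)\setminus k(X)^p$ and let $G$ be a prime divisor. Choose a uniformizer $x$ along $G$, and a function $y$ whose restriction to $G$ is not a $p$-th power. Expand $\varphi=\sum_{0\le i,j<p}c_{ij}^px^iy^j$, and write $\varphi-c_{00}^p=x^mv$ with $v$ a unit along $G$. Then
$$m=m_G:=\max_{g\in k(X)}\operatorname{ord}_G(\varphi-g^p).$$
There are two cases.

- If $p\nmid m_G$, we call $G$ *invariant*. Then $d\varphi=x^m(mv\,dx/x+dv)$ has order $m_G-1$ along $G$.
- If $p\mid m_G$, then $v|_G$ is not a $p$-th power, and $d\varphi=x^m\,dv$ has order $m_G$.

In either case, for an integer $a$,
$$\operatorname{ord}_G d\varphi\ge pa\iff m_G\ge pa. \tag{1}$$
On any birational model we put $N=\sum_G(\operatorname{ord}_Gd\varphi)\,G$.

**Lemma 2.** *Let $G$ be a smooth projective curve in the smooth locus of a surface.*

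(a) *If $G$ is not invariant, then $N\cdot G\le 2g(G)-2$.*

(b) *If $G$ is a component of a reduced divisor $I$ that consists of invariant curves and is snc near $G$, then $(N+I)\cdot G\le0$.*

*Proof.* In (a), restricting $d\varphi$ gives a nonzero map $\mathcal O(N)|_G\to\Omega^1_G$. In (b), $d\varphi$ gives a map $\mathcal O(N+I)\to\Omega^1(\log I)$ near $G$. Its residue is a nonzero map $\mathcal O(N+I)|_G\to\mathcal O_G$. ∎

A *Tango pair* $(\varphi,D)$ consists of $\varphi$ as above and a big Weil divisor $D$ with $N\ge pD$.

**Lemma 3.**

(a) *Let $A$ be an ample $\mathbb Q$-divisor with $H^1(-\lceil A\rceil)\ne0$. There is a largest $e\ge 0$ with $H^1(-\lceil p^eA\rceil)\neq0$; replace $A$ by $p^eA$. Then there are $\varphi\notin k(X)^p$, an open cover $(U_i)$ and $g_i\in k(X)$ with*
$$\operatorname{div}(\varphi-g_i^p)\ge pA\quad\text{on }U_i. \tag{2}$$

(b) *If $(\varphi,D)$ is a Tango pair on a klt surface, then (2) holds for $A=D$ and suitable $U_i,g_i$. Moreover $H^1(-D)\ne0$.*

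*Proof.* (a) The integer $e$ exists by Serre duality and Serre vanishing. The sheaf $\mathcal O(-\lceil A\rceil)$ consists of the functions with divisor $\ge A$. Represent a nonzero class in its $H^1$ by a cocycle $g_i-g_j$ with $g_i\in k(X)$. Its $p$-th power is a coboundary, so $g_i^p-g_j^p=\psi_j-\psi_i$ with $\operatorname{div}\psi_i\ge pA$ on $U_i$. Put $\varphi=g_i^p+\psi_i$, which is independent of $i$. If $\varphi=g^p$, the functions $g_i-g$ would trivialize the cocycle.

(b) A Frobenius splitting on an open set $U$ extends to an additive map $\Phi:k(X)\to k(X)$ with $\Phi(a^pb)=a\Phi(b)$ and $\Phi(1)=1$. It preserves the local rings of $U$. Put $g=\Phi(\varphi)$.

Let $G$ be a prime divisor meeting $U$, with coefficient $a$ in $D$. By (1), $\varphi=h^p+x^{pa}v$ with $v$ regular along $G$. Hence $\varphi-g^p=x^{pa}(v-\Phi(v)^p)$. This proves (2).

The differences $g_i-g_j$ form a cocycle in $\mathcal O(-D)$. If it were a coboundary, a single $g$ would satisfy $\operatorname{div}(\varphi-g^p)\ge pD$ on all of $X$. This is impossible because $D$ is big. ∎

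The heart of the paper is the following statement, proved in Sections 3 and 4.

**Theorem 4.** *A klt surface whose canonical divisor is not pseudoeffective has no Tango pair.*

By Lemma 3(a) and duality, this already gives Kodaira vanishing on klt log del Pezzo surfaces.

## 3. A minimal counterexample

Suppose Theorem 4 is false. Choose a counterexample $X$ whose minimal resolution $f:V\to X$ has the least possible Picard number.

**Lemma 5.** *Every counterexample $T$ with minimal resolution $V$ has $\rho(T)=1$.*

*Proof.* Contract a $K_T$-negative extremal ray.

If the target is a curve, a general fibre $F$ is a smooth rational curve in the smooth locus. Lemma 2 gives $N\cdot F\le0$, although $N$ is big.

If the contraction $T\to T'$ is birational, the Tango pair pushes forward, and $T'$ is a counterexample. The strict transform of the contracted curve is $K_V$-negative, so $V\to T'$ is not the minimal resolution. This contradicts the choice of $V$.

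So the target is a point. ∎

Thus $\rho(X)=1$ and $-K_X$ is ample, so $V$ is birationally ruled. It is rational, since a ruling over an irrational curve would descend to $X$. In particular $H^1(\mathcal O_X)=0$, and $\operatorname{Cl}(X)$ is finitely generated of rank one.

Write $K=K_V$. Let $E=\sum E_j$ be the reduced exceptional divisor, and put
$$E_j^2=-b_j,\qquad f^*K_X=K+\sum e_jE_j,\qquad \kappa=K_X^2.$$
Here $b_j\geq 2$ and $0\le e_j<1$. The *degree* of a divisor on $X$ or $V$ is its intersection with $-K_X$ or $-f^*K_X$. So $\deg K=-\kappa$, the $E_j$ have degree zero, and all other curves have positive degree.

By Lemma 3(b), some Weil divisor $D$ of positive degree on $X$ has $H^1(-D)\ne0$. The degrees of such divisors are bounded, by duality and Serre vanishing, because $\operatorname{Cl}(X)$ is finite modulo an ample Cartier class. **Choose $D$ of largest degree.** By duality, $-K_X-D$ has the same nonvanishing property, so
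$$\deg D\ge\kappa/2. \tag{3}$$
Lemma 3(a) applies with $e=0$ and gives $\varphi$ satisfying (2) for $A=D$. We fix this $\varphi$. Lemma 3(b) and maximality show that $D=\lfloor N/p\rfloor$ on $X$.

Let $\delta_j$ be the absolute value of the determinant of the intersection matrix of the connected component of $E$ containing $E_j$. Put
$$u_j=1-1/\delta_j\ \text{ if }\delta_j\le6,\qquad u_j=1\ \text{ otherwise}.$$

**Lemma 6.** *If $C\not\subset E$ is a smooth rational curve on $V$ and $C+E$ is snc, then*
$$2+\tfrac72\deg C\le\sum_j u_j\,(E_j\cdot C). \tag{4}$$
*In particular $C\cdot E\ge3$.*

*Proof.* Let $d_j$ be the coefficient of $E_j$ in $f^*D$. Pulling back (2) gives $w_j:=m_{E_j}-pd_j\ge0$.

*Every $E_j$ is invariant.* Suppose not. Contract all the other curves of $E$ to obtain $h:T\to X$. The surface $T$ is klt with minimal resolution $V$, and $K_T$ is not pseudoeffective. The order of $d\varphi$ along $E_j$ is a multiple of $p$ and is at least $pd_j$. So $(\varphi,\lceil h^*D\rceil)$ is a Tango pair on $T$. As $\rho(T)=2$, this contradicts Lemma 5.

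If $\delta_j\le6$, it follows that the nonnegative integer $\delta_jw_j=\delta_jm_{E_j}-p(\delta_jd_j)$ is prime to $p$, hence positive. So $1-w_j\le u_j$ for all $j$.

*The curve $C$ is not invariant.* Otherwise, by Lemma 2(b), $N+C+E$ is nonpositive on every component of $C+E$, hence on $f^*f_*C$. But its pushforward to $X$ is ample.

Now write $N=pf^*D+R-\sum(1-w_j)E_j$ on $V$. Since $D=\lfloor N/p\rfloor$ on $X$, the divisor $R$ is effective and consists of invariant curves. So $R\cdot C\ge0$. Lemma 2(a) gives $N\cdot C\le-2$, and (3) gives $pf^*D\cdot C\ge\frac72\deg C$. Together these prove (4). ∎

**Lemma 7.** *No prime divisor on $X$ is linearly equivalent to $-K_X$.*

*Proof.* Suppose $G$ is one. Using a representative of the class of $D$ that does not contain $G$, restriction of functions gives exact sequences
$$0\to\mathcal O_X(K_X+jD)\to\mathcal O_X(jD)\to\mathcal Q_j\to0,\qquad \mathcal Q_j\subset k(G).$$
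By duality and the choice of $D$, we have $H^1(K_X+D)\ne0$ and $H^1(D)=H^1(K_X+2D)=0$. So $\mathcal Q_1$ has a nonzero section, and its square lifts to a nonzero $s\in H^0(2D)$.

Put $\tau_i=\varphi^{1/p}-g_i$, with $g_i$ as in (2). Then $h_{ij}=\tau_i-\tau_j$ is a cocycle in $\mathcal O(-D)$. Since $H^1(D)=0$, we can write $2sh_{ij}=a_i-a_j$ with $a_i\in\mathcal O(D)(U_i)$.

Put $q_i=s\tau_i^2-a_i\tau_i$. By (2), $q_i^p$ is regular on $U_i$. Also $q_i-q_j=sh_{ij}^2-a_ih_{ij}$ is regular on $U_i\cap U_j$. Since $H^1(\mathcal O_X)=0$, there are $r_i\in\mathcal O(U_i)$ with $q_i-r_i$ independent of $i$. The $p$-th power of this element is a global regular function, so the element is constant. Thus $\tau_i$ satisfies a quadratic equation over $k(X)$, although it has degree $p$. ∎

From now on we use only Lemmas 6 and 7 and the geometry of the rational surface $V$.

## 4. A curve of least degree

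Let $c>0$ be the least degree of a curve not in $E$. Every effective divisor of degree less than $c$ is supported on $E$.

A curve $G\not\subset E$ has $K\cdot G\le-\deg G<0$. So every negative curve outside $E$ is a $(-1)$-curve. If $F$ is a reducible fibre of a $\mathbb P^1$-fibration on $V$, then $K\cdot F=-2$ says that
$$\text{the total multiplicity of the $(-1)$-curves in $F$ is }\ 2+\sum_j(b_j-2)\operatorname{mult}_{E_j}F. \tag{5}$$
Call $E_l$ a *neighbour* of $E_j$ if $E_l\cdot E_j=1$, and call $E_j$ *isolated* if it has no neighbour. Adjunction gives
$$b_je_j=b_j-2+\sum_{\text{neighbours }E_l}e_l. \tag{6}$$

**Lemma 8.** *Let $A$ be a divisor on $V$ with $A^2=K\cdot A$, with $A\cdot E_j\ge0$ for all $j$, and with $-\kappa<\deg A<2c$. Then $A$ is linearly equivalent to $0$ or to a $(-1)$-curve.*

*Proof.* We have $\chi(A)=1$ and $\deg(K-A)<0$, so we may assume $A$ is effective. As $\deg A<2c$, either $A=Z$ or $A=G+Z$, where $Z\ge0$ is supported on $E$ and $G\not\subset E$ is a curve.

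In the second case $0>K\cdot A=A^2\ge G^2+G\cdot Z$. So $G$ is a $(-1)$-curve and $G\cdot Z=0$. In both cases $Z^2=A\cdot Z\ge0$, whence $Z=0$. ∎

### Step 1. For every curve $C$ of degree $c$, the divisor $C+E$ is an snc forest of smooth rational curves. Some such $C$ is a $(-1)$-curve.

An effective divisor in $|K+C+E|$ would have degree less than $c$, so it would be supported on $E$. This would give $f_*C\sim-K_X$, contrary to Lemma 7. Hence $h^1(\mathcal O_{C+E})=h^0(K+C+E)=0$, which proves the first claim. By Lemma 6, $C$ meets at least three curves of $E$, so $\rho(V)\ge4$.

Among the curves of degree $c$, choose $C$ to have least intersection with a fixed ample divisor on $V$. Then $|C|$ has no reducible member. If $C^2=0$, then $|C|$ is a ruling, and it has a reducible fibre because $\rho(V)\geq 4$. If $C^2\ge1$, then $h^0(C)\ge3$, so any $E_j$ with $E_j\cdot C=1$ lies in a member of $|C|$. Therefore $C^2=-1$.

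From now on $C$ is **any** $(-1)$-curve of degree $c$. Let $E_1,\dots,E_r$ be the curves of $E$ that it meets, ordered so that $b_1\le\dots\le b_r$. They lie in distinct connected components of $E$. We have
$$r\ge3,\qquad c=1-\sum_{i\le r}e_i,\qquad 2+\tfrac72c\le\sum_{i\le r}u_i. \tag{7}$$

### Step 2. We have $c>\kappa$.

Adjunction gives $(K_X+f_*C)\cdot f_*C=-2+\sum_{i\le r}\lambda_i$, where $\lambda_i$ is the coefficient of $E_i$ in $f^*(K_X+f_*C)-K-C$. We recall the usual computation of this different.

- If the component of $E_i$ is a chain starting at $E_i$, then $\lambda_i=1-1/\delta_i$. Indeed, the log discrepancies along the chain satisfy $a_{l-1}+a_{l+1}=b_la_l$, with boundary values $0$ and $1$.
- Otherwise $\lambda_i\ge1$. Indeed, let $Q$ be the path from $E_i$ to the first curve of this component at which $C+E$ branches, plus one half of each of two further neighbours of that curve. Then $K+C+Q$ is $f$-nef, and the negativity lemma applies.

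Suppose $c\le\kappa$. Since $\rho(X)=1$, this gives $\sum\lambda_i\le2$. If all $\lambda_i\le5/6$, then $u_i=\lambda_i$ for all $i$. If some $\lambda_i>5/6$, the others sum to less than $7/6$, so there are exactly two of them, both equal to $1/2$. In either case $\sum u_i\le2$, contrary to (7).

### Step 3. We have $r=3$, $(b_1,b_2,b_3)=(2,3,n)$ with $3\le n\le5$, and $K^2=2-n$.

Put
$$\Gamma=K+2C+E_1+E_2+E_3.$$
It is orthogonal to $C,E_1,E_2,E_3$, so $\Gamma^2=K\cdot\Gamma$. It is nonnegative on the other $E_j$. Its degree $2c-\kappa$ lies strictly between $c$ and $2c$. By Lemma 8 we may regard $\Gamma$ as a $(-1)$-curve.

If $b_1=b_2=2$, then $F=E_1+2C+E_2$ is a fibre of a $\mathbb P^1$-fibration, and $\Gamma\cdot F=0$. By (5), the fibre containing $\Gamma$ has degree at least $\deg\Gamma+c>2c=\deg F$, which is absurd.

So $b_2\ge3$. Now $e_i\ge1-2/b_i$ and $\sum e_i<1$ force $r=3$ and the stated values of the $b_i$. Finally $K\cdot\Gamma=-1$ gives $K^2=2-n$.

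### Step 4. Each connected component of $E$ contains at most one curve with $b_j\ge3$, and $b_j\le3$ for $j\ne3$.

Let $Z_1,\dots,Z_s$ be the connected components that contain such a curve, and let $Z$ be their sum. The divisor $-K-Z$ has degree $\kappa\in(0,c)$, and $2K+Z$ has negative degree. So neither has a nonzero section. Since $Z_a\cdot(Z_a+K)=-2$, Riemann–Roch gives
$$0\ge\chi(-K-Z)=3-n+\sum_a(K\cdot Z_a-1).$$
Each summand is nonnegative, and the one containing $E_3$ is at least $n-3$. So all these bounds are equalities, which is the claim.

### Step 5. The component of $E_1$ consists of $(-2)$-curves, so $e_1=0$.

Otherwise let $Z$ be the chain from $E_1$ to the $(-3)$-curve of this component, both ends included. Put $A=2K+C+E_2+E_3+Z$.

Then $A$ is orthogonal to $C$, to $E_2$ and to each curve of $Z$. It is nonnegative on all $E_j$, with $A\cdot E_3=n-3$. Moreover
$$A^2=K\cdot A=3-n,\qquad -\kappa<\deg A=c-2\kappa<c.$$
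Lemma 8 gives $A\sim0$. Hence $n=3$, the curves $E_2,E_3$ are isolated, and $Z$ is a whole connected component.

If $Z$ has $\ell\ge2$ curves, (6) gives $e_1=1/(2\ell+1)\le1/5$ and $e_2=e_3=1/3$. So $c\ge2/15$. But $u_2=u_3=2/3$, so (7) gives $c\le2/21$, a contradiction.

### Bookkeeping

Call the $(-3)$-curves other than $E_2,E_3$ *extra*. By Steps 4 and 5, they lie in distinct connected components of $E$, none of which meets $C$. Let $t$ be their number, and let $\sigma\ge t/3$ be the sum of their coefficients $e_j$.

We have $c=1-e_2-e_3$ and $\kappa=K\cdot f^*K_X=2-n+e_2+(n-2)e_3+\sigma$. Therefore
$$\sigma=\kappa+(n-2)c+(n-3)e_2. \tag{8}$$
So $t\ge1$. Also $\Gamma$ meets every extra curve, so $0<\deg\Gamma\le1-\sigma$. Thus $t\in\{1,2\}$.

By (6) and Step 4, the coefficient $e_j$ of a curve with $b_j\ge3$ is as follows.

| | isolated | component has two curves | component has more curves | $E_j$ has two or more neighbours |
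|---|---|---|---|---|
| $b_j=3$ | $1/3$ | $2/5$ | $\ge3/7$ | $\ge1/2$ |
| $b_j=4$ | $1/2$ | $4/7$ | $\ge3/5$ | $\ge2/3$ |
| $b_j=5$ | $3/5$ | $2/3$ | $>2/3$ | $>2/3$ |

### Step 6. The curve $E_1$ is isolated.

Suppose it has a neighbour $E_1'$. Then $F=E_1'+2E_1+3C+E_2$ is a fibre of a $\mathbb P^1$-fibration, of degree $3c$. Each extra curve $P$ lies in another fibre $F_P$. By (5) and the minimality of $c$, the $(-1)$-curves of $F_P$ have total multiplicity exactly three and all have degree $c$. Moreover $P$ is the only curve in $F_P$ with $b_j\ge3$.

Apply Steps 3 and 5 to one of these $(-1)$-curves. It meets two curves with $b_j\ge3$, whose coefficients sum to $1-c$. The only horizontal curve with $b_j\ge3$ is $E_3$, so these two curves are $P$ and $E_3$. Hence $P$ has coefficient $e_2$. Thus $\sigma=te_2$, and (8) becomes
$$(t-n+3)e_2=\kappa+(n-2)c,\qquad\text{with }0<\kappa<c.$$

If $n=3$, we may exchange the roles of $E_2$ and $E_3$, so $e_2=e_3$ and $c=1-2e_2\le1/3$. Then $c<te_2<2c$ forces $t=1$ and $1/3<e_2<2/5$. This contradicts the table.

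If $n\ge4$, then $n=4$ and $t=2$. So $2c<e_2<3c$, that is,
$$\tfrac23(1-e_3)<e_2<\tfrac34(1-e_3).$$
For $e_3=1/2$ this gives $1/3<e_2<3/8$. For $e_3\ge4/7$ it gives $e_2<1/3$. Both contradict the table.

### Step 7. The contradiction.

Now $u_1=1/2$, so (7) gives
$$\tfrac72c\le u_3-\tfrac12. \tag{9}$$
In particular $c\le1/7$. If $n=3$, then (8) gives $\sigma<2c<1/3$, which is impossible. So $n\ge4$.

Let $\nu$ be the total number of neighbours of $E_2$ and $E_3$. By its definition, $\Gamma$ meets these neighbours and the extra curves once each, and meets no other curve of $E$. These curves are pairwise disjoint, so $\Gamma+E$ is snc. Lemma 6 gives $t+\nu\ge3$.

In particular $\nu\ge1$. As $e_2+e_3<1$, the table excludes $n=5$. So $n=4$, and (8) gives
$$\sigma<3c+e_2=2c+1-e_3.$$
If $E_3$ is isolated, then $c\le1/14$ by (9), so $\sigma<9/14$. If not, then $e_3\ge4/7$ and $c\le2/21$, so $\sigma<13/21$. In both cases $\sigma<2/3$. Hence there is exactly one extra curve $P$, and $\nu\ge2$.

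The table and $e_2+e_3<1$ now leave one possibility. The components of $E_2$ and $E_3$ have two curves each, say $E_2+E_2'$ and $E_3+E_3'$. Then $c=1/35$ and $\sigma<17/35<1/2$, so $P$ has at most one neighbour. Put
$$\Theta=3K+2C+E_1+2E_2+2E_3+E_2'+E_3'+P.$$
It has intersection $1$ with $E_3$, and with the neighbour of $P$ if there is one. It is orthogonal to $C$ and to every other curve of $E$. Using $K^2=-2$, we get $\Theta^2=K\cdot\Theta=-1$. Finally $\deg\Theta=2c-3\kappa$ lies in $(-\kappa,2c)$.

By Lemma 8, $\Theta$ is the class of a $(-1)$-curve. This curve has normal crossings with $E$ and meets it at most twice, contrary to Lemma 6. Theorem 4 is proved. ∎

## 5. Proof of Theorem 1

In both parts $H^2$ vanishes by duality, since the negative of a big divisor has no sections.

**Proof of (a).** Suppose $H^1(K_X+D)\ne0$, so that $H^1(-D)\neq 0$. Lemma 3(a) gives $\varphi$ satisfying (2) for some $p^eD$. If $X$ is klt, then $(\varphi,p^eD)$ contradicts Theorem 4, and we are done.

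In general, take a log resolution $\pi:W\to X$. Let $A=\pi^*(p^eD)$, and let $B$ be the sum of the invariant exceptional curves. Pulling back (2) gives $m_G\ge p\operatorname{mult}_GA$ for every curve $G$. This stays true if we round up the coefficients of $A$ outside $B$, because the nonintegral ones occur along curves with $p\mid m_G$. After doing so, $A$ is big and integral outside $B$, and $N+B\ge pA$.

By hypothesis, $K_W+B$ is negative on the pullback of an ample divisor. So the $(K_W+B)$-MMP ends with a dlt Mori fibre space $T$. We keep the names $A,B,N$ for the pushforwards to $T$. The divisor $N+B$ is big. There are three cases.

- If $B=0$, then $(\varphi,A)$ contradicts Theorem 4.
- If $T$ is fibred over a curve, a general fibre $F$ has $B\cdot F\le1$. Lemma 2 gives $(N+B)\cdot F\le0$, contrary to bigness.
- Suppose $\rho(T)=1$ and $B\ne0$. Let $h$ be the minimal resolution of $T$, and let $I$ be the sum of the invariant components of the snc divisor $h^{-1}(B)$. Each remaining component is an exceptional rational curve that meets $I$ at most twice. By Lemma 2, $N+I$ is nonpositive on every component of $h^*B$. Hence $(N+B)\cdot B\le0$ on $T$, although $N+B$ is ample. ∎

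**Proof of (b).** Put $M=L-K_X$. After perturbing $\Delta$, we may assume that $M-\Delta$ is ample. Enlarge $B$ by a general ample $\mathbb Q$-divisor so that $(X,B)$ is klt and $K_X+B\sim_{\mathbb Q}0$.

For small $\varepsilon>0$, the $(K_X+B+\varepsilon\Delta)$-MMP gives a birational morphism $g:X\to Y$ with $Y$ klt, $-K_Y$ big and $g_*\Delta$ nef. Write $\Delta=g^*g_*\Delta+\Delta'$. Then $\Delta'$ is $g$-exceptional and $0\le\Delta'\le\Delta$. So
$$A=M-\Delta'=(M-\Delta)+g^*g_*\Delta$$
is ample, $\lceil A\rceil=M$, and $g_*A$ is integral and big.

If $H^1(L)\ne0$, then $H^1(-M)\ne0$. Lemma 3(a) and (1) then give a Tango pair $(\varphi,p^eg_*A)$ on $Y$, contrary to Theorem 4. ∎

**Remark.** Theorem 1 contains Theorems B and D of [Arv], and its Theorems A and C whenever $p>5$.

Theorem A also asserts, for $p=5$, that $H^1(D)=0$ for nef and big $D$ on a Du Val del Pezzo surface. This follows from Lemmas 2 and 3(a), which hold for every $p$. Nonvanishing, applied through duality to the ample divisor $D-K_X$, would give a big $N$. But $|-K_X|$ contains a smooth elliptic curve $G$ [KN, Theorem 1.4], and Lemma 2 gives $N\cdot G\le0$.

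We do not reprove the case $p=5$ of Theorem C, on divisors of large volume, whose original proof does not use the classification.
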